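\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\ve}{\varepsilon}
\newcommand{\ue}{\mathbf e}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title[Dual $-1$ Hahn polynomials in several variables]
{Dual $-1$ Hahn polynomials in several variables and all their difference equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dual $-1$ Hahn and complementary Bannai--Ito polynomials are extended to symmetric polynomials in any number of variables, with an arbitrary coupling constant. Two such families arise from the Koornwinder polynomials when $q\to-1$ and $t\to\pm1$. We obtain their orthogonality and recurrence relations and an explicit second order Dunkl shift operator which they diagonalize. We then find all such operators, of every order. In particular, those of Leonard type have at most $n+1$ eigenvalues, where $n$ is the number of variables.
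\end{abstract}

\maketitle

\section{Introduction}

Several families of orthogonal polynomials are eigenfunctions of operators that combine shifts with reflections. For the Bannai--Ito polynomials the operator has first order \cite{BI}. On the orthogonality grid it gives a three-term equation, which is the Leonard duality \cite{Leonard}. Tsujimoto, Vinet and Zhedanov \cite{TVZ} found a family that behaves differently. After a rescaling of the argument, their dual $-1$ Hahn polynomials satisfy
\begin{equation}\label{old}
\bigl[E_1(T^2-I)+E_2(T^{-2}-I)+E_3(R-I)+E_4(S-I)\bigr]P_k=kP_k .
\end{equation}
Here the $E_i(x)$ are rational, and $T,R,S$ replace $x$ by $x+1$, $-x-1$, $1-x$. On the grid this equation has five terms.

Genest, Vinet and Zhedanov \cite{GVZ} extended \eqref{old} to the four-parameter complementary Bannai--Ito (CBI) polynomials, for which they found a one-parameter family of operators. Both families reduce to classical polynomials in a quadratic variable; see \cite{Cas} for a recent treatment. These results concern one variable, and \cite{TVZ,GVZ} do not determine which other difference equations hold. In several variables, Bannai--Ito polynomials of Tratnik type, which are nested products of univariate ones, were constructed in \cite{LV,DD}. To our knowledge no analogue of \eqref{old} has been found for polynomials of Koornwinder type.

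Our aim is to extend \eqref{old} to $n$ variables and to find all equations of this kind. We construct symmetric polynomials $P_\lambda(x_1,\dots,x_n)$, indexed by partitions, which depend on five parameters $a_0,a_1,a_2,\gamma,\kappa$ and a sign $\delta$. For $n=1$ they are the CBI polynomials if $\gamma\ne0$ and the dual $-1$ Hahn polynomials if $\gamma=0$. They obey an explicit recurrence relation and, under a truncation condition, are orthogonal on a finite grid (Theorem~1). They diagonalize a commuting family of Dunkl shift operators $L_\nu$, one of order $|\nu|$ for each partition $\nu$ (Theorem~2). In particular, there is an explicit second order operator $H$ with
\begin{equation}\label{main}
HP_\lambda=\sum_{j=1}^n\Bigl[\lambda_j+\gamma\lambda_j\bigl(\lambda_j+2(n-j)\kappa+a_0+a_1+a_2-1\bigr)\Bigr]P_\lambda .
\end{equation}
Equation \eqref{old} is the case $n=1$, $\gamma=0$.

Conversely, every Dunkl shift operator diagonalized by the $P_\lambda$ is a linear combination of the $L_\nu$ (Theorem~3). On the finite grid this converse holds even when the coefficients are arbitrary numbers (Theorem~4). The last statement is proved for all admissible parameters if $\delta=1$, which includes $n=1$. If $\delta=-1$, it is proved only for $\kappa=1$ and for generic parameters.

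Two ideas are taken from \cite{TVZ,GVZ}: the scaling of the Askey--Wilson parameters, and the use of a quadratic expression in the $q$-difference operator. The limit $q,t\to-1$ of Macdonald polynomials of type $A$ was studied by Uglov \cite{U}.

\section{Koornwinder polynomials}

Let $\Lambda$ be the set of partitions $\lambda_1\ge\dots\ge\lambda_n\ge0$, and $\Lambda_N$ the subset with $\lambda_1\le N$. We write $\mu\le\lambda$ if $\mu_1+\dots+\mu_j\le\lambda_1+\dots+\lambda_j$ for all $j$. The monomial and elementary symmetric polynomials are $m_\lambda$ and $e_r$. The unit vectors are $\ue_j$, and we put $\omega_r=\ue_1+\dots+\ue_r$ and $|p|=\sum|p_j|$.

Let $u(z)=z+z^{-1}$, applied to vectors componentwise. Let $\tau^2=t_0t_1t_2t_3/q$ and
\[
A(z)=\frac{\prod_{r=0}^3(1-t_rz)}{\tau(1-z^2)(1-qz^2)},\qquad
v(z)=\frac{1-tz}{t^{1/2}(1-z)},\qquad B(z)=v(z)\,v\Bigl(\frac1{qz}\Bigr).
\]
The factors $v$ will always occur in pairs. Note that
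\[
v(zz')v(z/z')=\frac{u(tz)-u(z')}{u(z)-u(z')}.
\]
For $p\in\{0,\pm1\}^n$ with support $J$ put $Z_j=z_j^{p_j}$ and
\[
V_p=\prod_{j\in J}A(Z_j)\prod_{\substack{j,k\in J\\ j<k}}v(Z_jZ_k)v(qZ_jZ_k)
\prod_{j\in J,\ k\notin J}v(Z_jz_k)v(Z_j/z_k).
\]
Let $\mathcal T^p$ be the shift $z_j\mapsto q^{p_j}z_j$, and put
\[
U(z_1,\dots,z_n)=\sum_{j=1}^nu(\tau t^{n-j})-\sum_{|p|=1}V_p,\qquad
y_j(\lambda)=\tau t^{n-j}q^{\lambda_j}.
\]
The Koornwinder polynomial $K_\lambda$ \cite{K} equals $m_\lambda(u(z))$ plus a combination of the $m_\mu(u(z))$ with $\mu<\lambda$. We use three known facts, which are rational identities in the parameters.

(i) \emph{Difference equations} \cite{vD1}, \cite[\S3]{vD2}. Triangular linear combinations of van Diejen's operators and the identity give operators
\[
Y_r=\sum_{p\in\{0,\pm1\}^n,\ |p|\le r}U_{r,p}V_p\mathcal T^p,\qquad
Y_rK_\lambda=e_r\bigl(u(y(\lambda))\bigr)K_\lambda\qquad(1\le r\le n).
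\]
Here $U_{r,p}=1$ if $|p|=r$, $U_{1,0}=U$, and $U_{2,\pm\ue_j}$ is the function $U$ of the $n-1$ variables $z_k$, $k\ne j$. The coefficients are Laurent polynomials in $t,t_r,\tau$. Their denominators are products of factors $1-q^lz_j^{\pm1}z_k^{\pm1}$. With $E_\lambda=e_1(u(y(\lambda)))$ one has
\begin{equation}\label{proj}
K_\lambda=\prod_{\mu<\lambda}\frac{Y_1-E_\mu}{E_\lambda-E_\mu}\;m_\lambda(u(z)).
\end{equation}

(ii) \emph{Orthogonality} \cite{vDS}. Suppose that $t_1t_rt^{n-1}q^N=1$ for some $r\ne1$, and put $z_j(\mu)=t_1t^{n-j}q^{\mu_j}$. Then $V_p(z(\mu))=0$ if $\mu\in\Lambda_N$ and $\mu+p\notin\Lambda_N$. The $K_\lambda$, $\lambda\in\Lambda_N$, are orthogonal on the points $z(\mu)$, $\mu\in\Lambda_N$, with weights determined by
\begin{equation}\label{wq}
w_q(0)=1,\qquad \frac{w_q(\mu+\ue_j)}{w_q(\mu)}=\frac{V_{\ue_j}(z(\mu))}{V_{-\ue_j}(z(\mu+\ue_j))}.
\end{equation}

(iii) \emph{Recurrence relation} \cite[\S\S4,5]{vD2}, \cite{Sahi}. Let a star denote the substitution $t_0^*=\tau$, $\tau^*=t_0$, $t_r^*=t_0t_r/\tau$ $(r=1,2,3)$. In the monic normalization the Pieri formula reads
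\begin{equation}\label{pieri}
e_1(u(z))K_\lambda=U^*(y)K_\lambda+\sum_j\Psi_j^+(\lambda)K_{\lambda+\ue_j}
+\sum_j\Psi_j^-(\lambda-\ue_j)K_{\lambda-\ue_j},
\end{equation}
where terms with index outside $\Lambda$ are omitted, $y=y(\lambda)$, and
\[
\Psi_j^+(\lambda)=\prod_{k<j}B(y_j/y_k),\qquad
\Psi_j^-(\lambda)=A^*(y_j)A^*\Bigl(\frac1{qy_j}\Bigr)\prod_{k>j}B(y_j/y_k)\prod_{k\ne j}B(y_jy_k).
\]

We also need a product form of $U$, which goes back to \cite{vD0}. For $\zeta=\pm q^{-1/2}$ put
\[
C(\zeta)=\frac{\prod_r(1-t_r\zeta)}{2\tau\zeta},\qquad
\Delta(\zeta)=u(t\zeta)-u(\zeta)=\frac{(t-1)(t-q)\zeta}{t}.
\]
Then
\begin{equation}\label{U}
U=\sum_{\zeta=\pm q^{-1/2}}\frac{C(\zeta)}{\Delta(\zeta)}
\left[\prod_{k=1}^n\Bigl(1+\frac{\Delta(\zeta)}{u(\zeta)-u(z_k)}\Bigr)-1\right].
\end{equation}
To see this, sum the residues of
\[
\frac{\prod_r(1-t_r\zeta)}{\tau(1-t\zeta^2)(1-q\zeta^2)}
\prod_{k=1}^n\frac{u(t\zeta)-u(z_k)}{u(\zeta)-u(z_k)}\,\frac{d\zeta}\zeta .
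\]
They equal $(1-t^{-1})V_{\pm\ue_j}$ at $z_j^{\pm1}$, $t^{-n}/\tau$ at $0$, and $-\tau t^{n-1}$ at $\infty$. At $\pm q^{-1/2}$ they equal $(1-t^{-1})C/\Delta$ times the product over $k$. At $\pm t^{-1/2}$ they do not depend on $n$ or $z$. Subtracting the same identity for $n=0$ gives \eqref{U}.

The role of the quadratic expression of \cite{TVZ} will be played by $Y_1^2-2Y_2$, with $Y_2=0$ if $n=1$. In this operator the coefficient of $\mathcal T^{\pm2\ue_j}$ is
\begin{equation}\label{c1}
V_{\pm\ue_j}\cdot\mathcal T^{\pm\ue_j}(V_{\pm\ue_j}).
\end{equation}
If $p\in\{0,\pm1\}^n$ has support $\{j,k\}$ and $\rho=Z_j/Z_k$, the coefficient of $\mathcal T^p$ is
\begin{equation}\label{c2}
V_p\bigl(B(\rho)+B(\rho^{-1})-2\bigr)=V_p\,\frac{(1+q)(t-1)(t-q)\rho}{t(1-q\rho)(\rho-q)}.
\end{equation}
If $p=\pm\ue_j$, it is $V_p\,(U+\mathcal T^p(U)-2U_{2,p})$. By \eqref{U} this equals
\begin{equation}\label{c3}
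V_p\sum_{\zeta=\pm q^{-1/2}}\zeta C(\zeta)\,
\frac{-(1+q)Z_j/\zeta}{(1-\zeta Z_j)(1-q^2\zeta Z_j)}
\prod_{k\ne j}\frac{u(t\zeta)-u(z_k)}{u(\zeta)-u(z_k)}.
\end{equation}

\section{Orthogonality and recurrence relation in the limit $q\to-1$}

Fix $\delta=\pm1$. Put $h=(1-\delta)/2$, $a_3=1/\gamma$, $2g=a_0+a_1+a_2+a_3-1$ and
\begin{gather*}
q=-e^{\ve},\qquad t=\delta e^{\ve\kappa},\qquad \tau=e^{\ve g},\qquad z_j=ie^{\ve x_j},\\
t_0=-ie^{\ve a_0},\qquad t_r=ie^{\ve a_r}\quad(r=1,2,3).
\end{gather*}
Then $u(z_j)=2i\sinh\ve x_j$. We shall show that the limit
\begin{equation}\label{P}
P_\lambda(x)=\lim_{\ve\to0}(2i\ve)^{-|\lambda|}K_\lambda
\end{equation}
exists. Introduce
\[
f(x)=(x-a_1)(x-a_2)(\gamma x-1),\qquad F(x)=\frac{x+a_0}{2x+1},\qquad G(x)=\frac{f(x)}{2x-1},
\]
\[
\Pi_j^\pm(x)=\prod_{k\ne j}\frac{\delta(x\pm\kappa)-x_k}{x-x_k},\qquad
F_j=F\,\Pi_j^+,\qquad G_j=G\,\Pi_j^- .
\]
Expanding each factor as $\ve\to0$ gives
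\begin{equation}\label{lim}
\begin{aligned}
A(z_j)&\to4F(x_j),&\qquad \gamma\ve^{-2}A(1/z_j)&\to G(x_j),\\
V_{\ue_j}&\to4F_j(x_j),& \gamma\ve^{-2}V_{-\ue_j}&\to G_j(x_j),
\end{aligned}
\end{equation}
and
\begin{equation}\label{pair}
v(e^{\ve\xi})\,v(-e^{\ve\xi'})\to
\begin{cases}(\xi+\kappa)/\xi,&\delta=1,\\ -(\xi'+\kappa)/\xi,&\delta=-1.\end{cases}
\end{equation}

\subsection*{The grid and the weights}
For $\mu\in\Lambda$ let
\[
\sigma_j=\delta^{n-j}(-1)^{\mu_j},\qquad \ell_j=\mu_j+(n-j)\kappa,\qquad
X_j=a_1+\ell_j,\qquad x_j(\mu)=\sigma_jX_j .
\]
Thus $z_j(\mu)=(ie^{\ve x_j(\mu)})^{\sigma_j}$. Given $N\ge1$, put $(c,b)=(a_0,a_2)$ if $\delta^{n-1}(-1)^N=1$, and $(c,b)=(a_2,a_0)$ otherwise. Real parameters are called \emph{admissible} if
\begin{equation}\label{adm}
\begin{gathered}
a_1=-c-(n-1)\kappa-N,\\
\kappa>0,\qquad 2c+\kappa>0,\qquad -c<b<c+1,\qquad |\gamma a_1|<1.
\end{gathered}
\end{equation}
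The first condition is the truncation condition in (ii). We have $2c+1>0$ and, for $\mu\in\Lambda_N$ and $j<k$,
\begin{equation}\label{ineq}
a_1\le X_j\le-c-(j-1)\kappa,\qquad X_j-X_k\ge\kappa,\qquad X_j+X_k\le-2c-\kappa .
\end{equation}
By \eqref{lim}, the weights \eqref{wq} tend to the numbers given by $w(0)=1$ and
\begin{equation}\label{w}
\frac{w(\mu+\ue_j)}{w(\mu)}=\varrho_{\sigma_j}(X_j)\prod_{k\ne j}
\frac{(X_j+\kappa-\delta\sigma_j\sigma_kX_k)(X_j+1+\sigma_j\sigma_kX_k)}
{(X_j-\sigma_j\sigma_kX_k)(X_j+1-\kappa+\delta\sigma_j\sigma_kX_k)},
\end{equation}
where
\[
\varrho_+(X)=\frac{X+a_0}{X+1-a_0},\qquad
\varrho_-(X)=\frac{(X+a_1)(X+a_2)(1+\gamma X)}{(X+1-a_1)(X+1-a_2)(\gamma(X+1)-1)}.
\]

These weights are finite and positive. Indeed, let $\mu,\mu+\ue_j\in\Lambda_N$, so that $a_1\le X_j\le-c-1$. The numbers $X_j+a_r$ $(r=0,1,2)$, $X_j+1-b$ and $\gamma(X_j+1)-1$ are negative, while $X_j+1-a_1$ and $1+\gamma X_j$ are positive. The factor $X_j+1-c$ occurs only if $\sigma_j=\delta^{n-1}(-1)^N$. This excludes $j=1$, $\mu_1=N-1$, so the factor is at most $-2c-\min(1,\kappa)<0$. Hence $\varrho_{\sigma_j}(X_j)>0$.

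For each $k$, the four remaining factors have the form $X_j\pm X_k+\vartheta$ with $\vartheta\in\{0,1,\kappa,1-\kappa\}$, two with each sign. Apply \eqref{ineq} to $\mu$ and $\mu+\ue_j$. The two factors with a plus sign are negative. The other two are both positive if $k>j$ and both negative if $k<j$. So \eqref{w} is positive.

Next, the $m_\lambda$, $\lambda\in\Lambda_N$, are linearly independent on the grid $\{x(\mu):\mu\in\Lambda_N\}$. This is the case $n'=n$, $k=0$ of the following assertion, proved by the usual induction for symmetric interpolation. Let $\Phi(x_1,\dots,x_{n'})$, $n'\le n$, be symmetric and of degree at most $N-k$ in each variable. If $\Phi$ vanishes at all grid points with $\mu_{n'}\ge k$, then $\Phi=0$.

The assertion is clear if $n'=0$ or $k=N$. Otherwise let $\bar x$ and $\bar X$ be the values of $x_{n'}$ and $X_{n'}$ at $\mu_{n'}=k$. By induction on $n'$, $\Phi$ vanishes identically at $x_{n'}=\bar x$. Hence $\Phi=\Phi_1\prod_{j\le n'}(x_j-\bar x)$. If $\mu_{n'}>k$ and $j\le n'$, then $X_j-\bar X\ge1$ and $X_j+\bar X\le-2c-1<0$, so the product is nonzero. Descending induction on $k$ gives $\Phi_1=0$.

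\subsection*{Existence of the limit}
Write
\[
(2i\ve)^{-|\lambda|}K_\lambda=\sum_{\mu\le\lambda}C_{\lambda\mu}(\ve)\,m_\mu(\ve^{-1}\sinh\ve x).
\]
The denominators $E_\lambda-E_\mu$ in \eqref{proj} involve only $\ve,g,\kappa$. Hence $C_{\lambda\mu}$ is a Laurent series in $\ve$ with coefficients in $\mathbb Q(i)(g,\kappa)[a_0,a_1,a_2]$. It can be specialized at any point where $g,\kappa$ are algebraically independent over $\mathbb Q$. Such admissible points will be called generic. They are dense in the admissible set.

Take a generic admissible point with $N\ge\lambda_1$. By (ii), the sum above is orthogonal to all the $m_\mu$ with $\mu<\lambda$. We have just shown that the Gram matrix of the monomials tends to a positive definite matrix. Therefore the $C_{\lambda\mu}(\ve)$ converge. The limit is $m_\lambda$ minus its orthogonal projection, for the weights $w$, onto the span of the $m_\mu$, $\mu<\lambda$.

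As $N$ varies, the generic admissible points are dense in open subsets of infinitely many real hyperplanes. They are thus Zariski dense in the space of all parameters. It follows that the negative powers of $\ve$ vanish identically, and \eqref{P} defines a polynomial whose coefficients are rational in the parameters.

For fixed $N$, the orthogonal projection is continuous on the whole admissible set, including $\gamma=0$. We use it to define $P_\lambda$, $\lambda\in\Lambda_N$, at every admissible point. Mutual orthogonality persists by continuity. The same density argument, applied to the Laurent expansion in $\gamma$, shows that the rational function $P_\lambda$ has no pole along $\gamma=0$.

\subsection*{The recurrence relation}
From now on $\sigma_j,\ell_j$ are evaluated at $\lambda$. Put $\xi_j=g+\ell_j$, so that $y_j=\sigma_je^{\ve\xi_j}$. We have $t_r^*=e^{\ve g_r}$, where $g_0=g$ and $g_r=a_0+a_r-g$ for $r=1,2,3$. Hence
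\[
A^*(e^{\ve\xi})\sim-\frac{i\ve^3}{4\xi}\prod_{r=0}^3(\xi+g_r),\qquad
A^*(-e^{\ve\xi})\sim-\frac{4i}{\ve\xi},
\]
and for $s=\pm1$
\[
B(se^{\ve\xi})\to\chi(s,\xi)=\frac{2\xi+1+\delta s(2\kappa-1)}{2\xi+1-s}.
\]
The diagonal term $U^*(y)$ is found from \eqref{U} and the expansions
\begin{gather*}
\frac1{u(\zeta)-u(y_k)}=-\frac{\sigma_k}2+\frac{\ve\zeta}4+O(\ve^2),\qquad
\Delta(\zeta)=2\delta(\kappa-h)\ve\zeta+O(\ve^2),\\
\sum_\zeta C^*(\zeta)=(4a_0-2)i\ve+O(\ve^2),\qquad \sum_\zeta\zeta C^*(\zeta)=-4i+O(\ve).
\end{gather*}
Dividing \eqref{pieri} by $(2i\ve)^{|\lambda|+1}$, we obtain in the limit
\begin{equation}\label{rec}
(x_1+\dots+x_n)P_\lambda=\psi^0(\lambda)P_\lambda+\sum_j\psi_j^+(\lambda)P_{\lambda+\ue_j}
+\sum_j\psi_j^-(\lambda-\ue_j)P_{\lambda-\ue_j},
\end{equation}
where
\begin{align*}
\psi^0&=(\tfrac12-a_0)e_1(\sigma)-\delta(\kappa-h)e_2(\sigma)-\tfrac n2,\qquad
\psi_j^+=\prod_{k<j}\chi(\sigma_j\sigma_k,\xi_j-\xi_k),\\
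\psi_j^-&=-\frac{\prod_{r=0}^3\bigl(\xi_j+\frac12+\sigma_j(g_r-\frac12)\bigr)}{4\xi_j(\xi_j+1)}
\prod_{k>j}\chi(\sigma_j\sigma_k,\xi_j-\xi_k)\prod_{k\ne j}\chi(\sigma_j\sigma_k,\xi_j+\xi_k).
\end{align*}
These coefficients have finite limits as $\gamma\to0$. We have proved the following.

\begin{theorem}
The limits \eqref{P} exist for all $n$ and both signs $\delta$. They are rational in $a_0,a_1,a_2,\gamma,\kappa$, have no pole along $\gamma=0$, and satisfy \eqref{rec}. For all admissible parameters, the $P_\lambda$ with $\lambda\in\Lambda_N$ form an orthogonal basis of the functions on the grid $x(\mu)$, $\mu\in\Lambda_N$, for the positive weights \eqref{w}.
\end{theorem}

For $n=1$ the parameters $\kappa,\delta$ play no role. If
\[
(a_0,a_1,a_2,a_3)=(2\rho_2+\tfrac12,\ 2\rho_1+\tfrac32,\ \tfrac12-2r_1,\ \tfrac12-2r_2),
\]
then \eqref{rec} is the CBI recurrence of \cite{GVZ} in the variable $-(2x+1)/4$. If $\gamma=0$ and
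\begin{equation}\label{ident}
(2a_0,2a_1,2a_2)=\begin{cases}
(\alpha+\beta-2N-1,\ 1-\alpha-\beta,\ 1-\alpha+\beta),&N\text{ even},\\
(\alpha-\beta+1,\ -\alpha-\beta-2N-1,\ \alpha+\beta+1),&N\text{ odd},
\end{cases}
\end{equation}
it is the dual $-1$ Hahn recurrence in the variable $2x$. Conditions \eqref{adm} then become those of \cite{TVZ}: $\alpha,\beta>N$ for even $N$, and $\alpha,\beta>-1$ for odd $N$. For odd $N$ our grid is numbered in the opposite direction.

\section{Difference equations}

For $p\in\mathbb Z^n$ define
\[
(W_p\Phi)(x)=\Phi\bigl((-1)^{p_1}(x_1+p_1),\dots,(-1)^{p_n}(x_n+p_n)\bigr).
\]
Thus $R_j=W_{\ue_j}$, $S_j=W_{-\ue_j}$ and $T_j^{\pm2}=W_{\pm2\ue_j}$ are the operators in \eqref{old}, acting on $x_j$. On functions of $u(z)$ the shift $\mathcal T^p$ acts as $W_p$.

A \emph{Dunkl shift operator} is a finite sum $\sum c_p(x)W_p$ with rational coefficients. Its \emph{order} is the largest $|p|$ with $c_p\ne0$. The $W_p$ restrict to distinct homomorphisms on the ring of symmetric polynomials. By Dedekind's lemma on independence of characters, a Dunkl shift operator that annihilates all symmetric polynomials is zero.

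Put $p^+=(|p_1|,\dots,|p_n|)$. We order $\mathbb Z_{\ge0}^n$ first by the sum of the entries and then lexicographically. This well-ordering, denoted by $\preceq$, is compatible with addition.

The eigenvalues will be polynomials in the $\sigma_j$ and
\[
\eta_j=\gamma(\xi_j^2-g^2)=\ell_j+\gamma\ell_j(\ell_j+a_0+a_1+a_2-1).
\]
Let $\varphi_{2k}(\sigma,\eta)=\eta^k$ and $\varphi_{2k+1}(\sigma,\eta)=\sigma\eta^k$. For $\nu\in\Lambda$ put
\[
\theta_\nu(\lambda)=\sum_{p}\ \prod_{j=1}^n\varphi_{p_j}(\sigma_j,\eta_j),
\]
where $p$ runs over the distinct permutations of $\nu$.

Define $\theta_\nu^\ve$ by replacing $\sigma_j$ and $\eta_j$ with
\[
\frac{u(y_j)}2=\sigma_j+O(\ve^2),\qquad
\gamma\Bigl(\frac{u(y_j)^2-4}{4\ve^2}-g^2\Bigr)=\eta_j+O(\ve^2).
\]
This is a symmetric polynomial in $u(y)$. Its part of highest degree is $M_\nu m_\nu$, where $M_\nu=2^{-|\nu|}(\gamma/\ve^2)^{\sum\lfloor\nu_j/2\rfloor}$. Hence $\theta^\ve_\nu$ is the eigenvalue of an operator
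\begin{equation}\label{Leps}
L_\nu^\ve=M_\nu Y_1^{\nu_1-\nu_2}Y_2^{\nu_2-\nu_3}\cdots Y_n^{\nu_n}+\cdots,
\end{equation}
where the remaining terms are multiples of the analogous products for partitions $\nu'\prec\nu$. Only shifts $\mathcal T^p$ with $p^+\preceq\nu$ occur in $L_\nu^\ve$.

Expand the coefficients of $L_\nu^\ve$ in $\ve$ and replace $\mathcal T^p$ by $W_p$. By (i), we get a Laurent series of Dunkl shift operators that are polynomial in $a_0,a_1,a_2,\kappa,\gamma^{\pm1}$. Suppose that its first nonzero term had negative degree. The eigenfunctions and eigenvalues have limits, so this term would annihilate all the $P_\lambda$, which is impossible by Dedekind's lemma. Thus $L_\nu=\lim L_\nu^\ve$ exists, and $L_\nu P_\lambda=\theta_\nu(\lambda)P_\lambda$. The same argument with $\gamma$ in place of $\ve$ shows that $L_\nu$ contains no negative power of $\gamma$.

Write $L_\nu=\sum c^\nu_pW_p$. The coefficient of $\mathcal T^\nu$ in \eqref{Leps} is $M_\nu$ times a product of shifted functions $V_{\omega_r}$. That product consists of $\prod_j\prod_{l<\nu_j}A(q^lz_j)$ and pairs of factors $v$ whose arguments have opposite limits $\pm1$. By \eqref{lim}, up to a power of $2$,
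\begin{equation}\label{lead}
c_\nu^\nu=\prod_{j=1}^n\Biggl(\prod_{\substack{0\le l<\nu_j\\ l\text{ even}}}F(x_j+l)
\prod_{\substack{0\le l<\nu_j\\ l\text{ odd}}}G(-x_j-l)\Biggr)\times\bigl(\text{a product of limits \eqref{pair}}\bigr).
\end{equation}
In each of these limits $\xi,\xi'$ are nonconstant affine functions of $x$. Hence $c^\nu_\nu\ne0$ for every value of the parameters, and $L_\nu$ has order exactly $|\nu|$.

We now compute the first two operators,
\[
Q=\tfrac12\bigl(L_{(1)}-\theta_{(1)}(0)\bigr),\qquad H=L_{(2)}-\theta_{(2)}(0).
\]
Both annihilate constants, so only the coefficients with $p\ne0$ are needed. They are the limits of those of $Y_1/4$ and $\gamma(Y_1^2-2Y_2)/(4\ve^2)$. From \eqref{lim},
\begin{equation}\label{Q}
Q=\sum_jF_j(x_j)(R_j-I),\qquad QP_\lambda=-\Bigl(\sum_{j:\ \lambda_j\text{ odd}}\delta^{n-j}\Bigr)P_\lambda .
\end{equation}

For $H$, the limit of \eqref{c1} follows directly from \eqref{lim}. In \eqref{c2} the fraction equals $-\delta(\kappa-h)\ve^2/2+O(\ve^3)$ if $p_j=p_k$. It tends to $2\delta(\kappa-h)/((x_j+x_k)^2-1)$ if $p_j=-p_k$. By \eqref{pair}, the factor $v(Z_jZ_k)v(qZ_jZ_k)$ of $V_p$ tends to
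\[
\delta\,\frac{x_j+x_k+1+\kappa-h}{x_j+x_k+1}\quad(p=\ue_j+\ue_k),\qquad
\delta\,\frac{x_j-x_k+\kappa+h}{x_j-x_k}\quad(p=\ue_j-\ue_k).
\]
For $p=-\ue_j-\ue_k$ the coefficient \eqref{c2} is $O(\ve^6)$ and does not contribute.

In \eqref{c3} let $\zeta_\pm=\pm ie^{-\ve/2}$. The product over $k$ tends to $\Pi_j^\pm(\mp\frac12)$, and
\[
\zeta_+C(\zeta_+)\sim4\ve(\tfrac12-a_0),\qquad \gamma\zeta_-C(\zeta_-)\sim\ve^3f(\tfrac12).
\]
For $p=\pm\ue_j$, the middle fraction is asymptotic to $\ve/4$ at $\zeta_\pm$, and to $-1/\bigl(\ve(x_j\mp\frac12)(x_j\pm\frac32)\bigr)$ at $\zeta_\mp$.

To collect these terms, put
\[
\Omega_j^+=(\tfrac12-a_0)\,\Pi_j^+(-\tfrac12),\qquad \Omega_j^-=f(\tfrac12)\,\Pi_j^-(\tfrac12).
\]
Let $F_{jk}$ and $G_{jk}$ denote $F_j(x_j)$ and $G_j(x_j)$ with the $k$th factor of $\Pi_j^\pm$ omitted. Then
\begin{equation}\label{H}
\begin{aligned}
H={}&\sum_jF_j(x_j)G_j(-x_j-1)(T_j^2-I)+\sum_jG_j(x_j)F_j(1-x_j)(T_j^{-2}-I)\\
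&+\sum_jF_j(x_j)\Bigl(\gamma\Omega_j^+-\frac{\Omega_j^-}{(x_j-\frac12)(x_j+\frac32)}\Bigr)(R_j-I)\\
&-\sum_j\frac{G_j(x_j)\,\Omega_j^+}{(x_j+\frac12)(x_j-\frac32)}\,(S_j-I)\\
&+2(\kappa-h)\sum_{j\ne k}F_{jk}G_{kj}\,\frac{x_j-x_k+\kappa+h}{(x_j-x_k)\bigl((x_j+x_k)^2-1\bigr)}\,(R_jS_k-I)\\
&-2\gamma(\kappa-h)\sum_{j<k}F_{jk}F_{kj}\,\frac{x_j+x_k+1+\kappa-h}{x_j+x_k+1}\,(R_jR_k-I).
\end{aligned}
\end{equation}
The result of this section is the following.

\begin{theorem}
For every $\nu\in\Lambda$ there is a Dunkl shift operator $L_\nu$ of order $|\nu|$, polynomial in the parameters, such that $L_\nu P_\lambda=\theta_\nu(\lambda)P_\lambda$. In particular, the $P_\lambda$ satisfy \eqref{Q}, and they satisfy \eqref{main} with the operator \eqref{H}.
\end{theorem}

By Dedekind's lemma, the $L_\nu$ commute with each other and are invariant under permutations of the variables. Since they are polynomial in the parameters, this holds for all parameter values. For $n=1$, $\gamma=0$ and the parameters \eqref{ident}, $2H$ is the operator of \cite[\S6]{TVZ}.

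\section{Completeness of the difference equations}

We now show that there are no other equations. Fix arbitrary complex parameters. Let $L=\sum c_pW_p\neq0$ be a Dunkl shift operator that is invariant under permutations and commutes with every $L_\rho$, $\rho\in\Lambda$. Let $\nu$ be the largest $p^+$ with $c_p\ne0$. By invariance, $\nu$ is a partition.

With componentwise operations we have
\[
W_pW_{p'}=W_{p+(-1)^pp'}.
\]
If $p^+\preceq\nu$ and $p'^+\preceq\rho$, the index on the right equals $\nu+\rho$ only when $p=\nu$ and $p'=(-1)^\nu\rho$. Comparing the coefficients of $W_{\nu+\rho}$ in $LL_\rho=L_\rho L$ therefore gives
\begin{equation}\label{comm}
c_\nu\cdot W_\nu\bigl(c^\rho_{(-1)^\nu\rho}\bigr)=c_\rho^\rho\cdot W_\rho\bigl(c_{(-1)^\rho\nu}\bigr).
\end{equation}
Recall that $c_\rho^\rho\ne0$.

First take $\rho=2\omega_r$. Then \eqref{comm} says that $c_\nu(x+2\omega_r)$ is $c_\nu(x)$ times a rational function that depends only on $\nu$ and $r$. The nonzero coefficient $c_\nu^\nu$ of $L_\nu$ satisfies the same equation. Hence the rational function $c_\nu/c_\nu^\nu$ has the $n$ independent periods $2\omega_r$, and so it is constant. After subtracting a multiple of $L_\nu$, we may assume that $c_\nu=0$.

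Now \eqref{comm} gives $c_{(-1)^\rho\nu}=0$ for every $\rho\in\Lambda$. The parts of $\rho$ can have any prescribed parities, so $c_p=0$ whenever $p^+=\nu$. By induction on $\nu$, the operator $L$ is a linear combination of the $L_\rho$.

If an operator has all the $P_\lambda$ as eigenfunctions, Dedekind's lemma shows that it satisfies the assumptions made on $L$. This proves the following.

\begin{theorem}
For all values of the parameters, the $L_\nu$ form a basis of a maximal commutative algebra of permutation invariant Dunkl shift operators. Whenever all the $P_\lambda$ are defined, in particular for generic parameters with $\gamma\ne0$ or with $\gamma=0$, the Dunkl shift operators diagonalized by them are exactly the finite sums $\sum k_\nu L_\nu$. The order of such a sum is the largest $|\nu|$ with $k_\nu\ne0$.
\end{theorem}

Thus the operators of order at most one are spanned by $I,Q$, and those of order at most two by $I,Q,Q^2,H$. For $n=1$ we have $Q^2=-Q$, so up to affine transformations the family found in \cite{GVZ} contains all the second order operators.

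The Leonard duality of the Koornwinder polynomials is expressed by the $Y_r$, which move each variable by at most one step and whose eigenvalues separate all $\lambda$. Suppose that an operator in Theorem~3 involves only $p\in\{0,\pm1\}^n$. The reduction above then uses only $I$ and the $L_{\omega_r}=\lim2^{-r}Y_r$. Their eigenvalues $e_r(\sigma)$ are polynomials in $e_1(\sigma)$. Such an operator is therefore a polynomial in $Q$ and has at most $n+1$ eigenvalues. In this sense the Leonard duality fails for every $n$.

\section{Difference equations on the finite grid}

On the finite grid one may allow arbitrary coefficients, not only values of rational functions. Let the parameters be admissible. By Theorem~1, each function $\theta$ on $\Lambda_N$ determines a unique matrix $\Theta$ such that
\[
\sum_{\mu'\in\Lambda_N}\Theta(\mu,\mu')P_\lambda(x(\mu'))=\theta(\lambda)P_\lambda(x(\mu)),\qquad\lambda,\mu\in\Lambda_N .
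\]
Let $\mathcal A_r$ be the space of those $\theta$ for which $\Theta(\mu,\mu')=0$ when $|\mu-\mu'|>r$. For $n=1$ this means that $\Theta$ is $(2r+1)$-diagonal. Let $\mathcal P_r$ be spanned by the restrictions to $\Lambda_N$ of the $\theta_\nu$ with $\nu\in\Lambda$, $|\nu|\le r$. We wish to show that $\mathcal A_r=\mathcal P_r$.

Let $\Theta_\nu$ be the matrix of $\theta_\nu$. Its entries are rational in the parameters and regular on the admissible set. By (ii), the $Y_r$ act on functions on the $q$-grid. At a generic admissible point, $\Theta_\nu$ is the limit of the matrix of $L_\nu^\ve$, because the eigenvalues converge and the eigenvectors converge to a basis. Hence, by continuity, at all admissible points
\begin{equation}\label{tri}
\Theta_\nu(\mu,\mu')=0\quad\text{unless}\quad(\mu'-\mu)^+\preceq\nu .
\end{equation}
In particular, $\mathcal P_r\subseteq\mathcal A_r$. For the opposite inclusion we treat the two signs separately.

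\smallskip
(a) \emph{The case $\delta=1$.} Let $\nu\in\Lambda_N$. By \eqref{Leps}, $\Theta_\nu(0,\nu)$ is the limit of $M_\nu\prod V_{\omega_r}(z(\mu))$, where the product is taken over a chain of steps $\mu\to\mu+\omega_r$ from $0$ to $\nu$ in $\Lambda_N$. As in \eqref{lead}, the limit is a power of $2$ times factors $F(X_j)$, $G(-X_j)$ with $j\le r$, and factors $(\xi+\kappa)/\xi$. Here $\xi=X_j\pm X_k$ if $j\le r<k$, and $\xi$ is $X_j+X_k$ or $X_j+X_k+1$ if $j<k\le r$.

Apply \eqref{ineq} to $\mu$ and $\mu+\omega_r$. We get $X_j\le-c-1$, so the factors $F$ and $G$ are finite and nonzero. We also get either $\xi\ge\kappa$ or $\xi+\kappa\le-2c-1$. Hence $\Theta_\nu(0,\nu)\ne0$ at every admissible point.

By \eqref{tri}, the matrix $(\Theta_\nu(0,\mu))_{\nu,\mu\in\Lambda_N}$ is therefore triangular and invertible. So the $\theta_\nu$, $\nu\in\Lambda_N$, form a basis of the functions on $\Lambda_N$. Let $\theta=\sum k_\nu\theta_\nu$ in this basis, and let $\nu$ be the largest index with $k_\nu\ne0$. Then $\Theta(0,\nu)\ne0$. Thus $\theta\in\mathcal A_r$ forces $|\nu|\le r$, as required.

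\smallskip
(b) \emph{The case $\delta=-1$.} Let $\Theta^{[r]}$ be the part of $\Theta$ formed by the entries with $|\mu'|-|\mu|=r$. Let $d_r$ be the dimension of the span of the $\Theta_\nu^{[r]}$ with $|\nu|=r$. The map $\theta\mapsto\Theta^{[r]}$ vanishes on $\mathcal A_{r-1}$, so
\[
\dim\mathcal P_r/\mathcal P_{r-1}\ge d_r,\qquad \dim\mathcal A_r/\mathcal A_{r-1}\ge d_r .
\]
All these spaces consist of functions on $\Lambda_N$. Hence $\mathcal A_r=\mathcal P_r$ for every $r$ as soon as
\begin{equation}\label{count}
\sum_rd_r\ge\#\Lambda_N=\binom{N+n}{n}.
\end{equation}
The failure of \eqref{count} is expressed by the vanishing of minors, so it defines an algebraic subset of the admissible set. We show that this subset contains no point with $\kappa=1$.

Let $\kappa=1$ and $d=N+n$. Let $P_0,\dots,P_{d-1}$ be the one-variable polynomials with the same $a_0,a_1,a_2,\gamma$. These parameters are admissible for a grid of $d$ points, and $x_j(\mu)$ is the point of that grid with number $\mu_j+n-j$. By \eqref{w}, $w(\mu)$ is proportional to $\prod_{j<k}(x_j-x_k)^2$ times the product of the one-variable weights. Consequently
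\[
P_\lambda(x)=\frac{\det\bigl[P_{\lambda_k+n-k}(x_j)\bigr]_{j,k=1}^n}{\prod_{j<k}(x_j-x_k)},
\]
since the right-hand sides are unitriangular in the $m_\mu$ and are orthogonal by the Cauchy--Binet formula.

Let $\hat\sigma,\hat\eta$ be the one-variable matrices of $\sigma,\eta$, acting on $\mathcal V=\mathbb C^d$. Multiplication by the Vandermonde determinant identifies the functions on $\Lambda_N$ with $\bigwedge^n\mathcal V$. It turns $\Theta_\nu$ into the polynomial $\theta_\nu$ in the copies of $\hat\sigma,\hat\eta$ acting on the $n$ factors. Likewise $\Theta_\nu^{[|\nu|]}$ becomes the same polynomial in $\sigma'=\hat\sigma^{[1]}$ and $\eta'=\hat\eta^{[2]}$.

These two matrices commute, and $\sigma'^2=(\hat\sigma^2)^{[2]}=0$. The matrix $\varphi_k(\sigma',\eta')$ vanishes for $k\ge d$. For $k<d$, its row $0$ is a nonzero multiple of the $k$th unit vector, by (a) for one variable. Thus
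\[
\mathcal V^*\cong\mathbb C[\sigma',\eta']/(\sigma'^2,\varphi_d,\varphi_{d+1},\dots).
\]
Dually, we may identify $\mathcal V$ with the span of the monomials $\varphi_k(\mathsf x,\mathsf y)$, $k<d$, with $\sigma'=\partial_{\mathsf x}$ and $\eta'=\partial_{\mathsf y}$. So $\sum d_r$ is the dimension of the algebra of operators on $\bigwedge^n\mathcal V$ given by $\mathfrak S_n$-invariant polynomials in $n$ pairs of derivatives.

Consider
\[
D=\det\bigl[\varphi_{k-1}(\mathsf x_j,\mathsf y_j)\bigr]_{j,k=1}^d .
\]
The exponents of these monomials form a Young diagram with at most two rows. The $n!$ theorem, conjectured in \cite{GH} and proved by Haiman \cite{Hai}, states that for any Young diagram with $d$ cells the span $\mathbb C[\partial]D$ of all partial derivatives of this determinant is the regular representation of $\mathfrak S_d$.

By the Laplace expansion, an invariant polynomial in the first $n$ pairs of derivatives annihilates $\bigwedge^n\mathcal V$ if and only if it annihilates $D$. The power sums $\sum_{j=1}^d\partial_{\mathsf x_j}^k\partial_{\mathsf y_j}^l$, $k+l>0$, annihilate $D$, because they act nilpotently on the line $\bigwedge^d\mathcal V$. Hence a power sum in the last $N$ pairs acts on $D$ as minus the corresponding sum in the first $n$ pairs. By Weyl's theorem such power sums generate the invariants. Therefore
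\[
\sum_rd_r=\dim\ \mathbb C[\partial]^{\mathfrak S_n\times\mathfrak S_N}D .
\]
The space on the right is the part of $\mathbb C[\partial]D$ that is alternating under $\mathfrak S_n\times\mathfrak S_N$. In the regular representation this part has dimension $d!/(n!\,N!)$. This gives \eqref{count} and completes the proof of our last result.

\begin{theorem}
Let the parameters be admissible. Then $\mathcal P_r\subseteq\mathcal A_r$ for all $r$.

\textup{(a)} If $\delta=1$, in particular if $n=1$, then $\mathcal A_r=\mathcal P_r$ for all $r$. A basis of this space is formed by the $\theta_\nu$ with $\nu\in\Lambda_N$ and $|\nu|\le r$.

\textup{(b)} If $\delta=-1$, then $\mathcal A_r=\mathcal P_r$ for all $r$ outside a proper algebraic subset of the parameters, which contains no point with $\kappa=1$.
\end{theorem}

We do not know whether the exceptional set in (b) is always empty.

For the dual $-1$ Hahn polynomials $P_k$ of \cite{TVZ}, Theorem~4 lists all difference equations on their grid. For $r\le N$, a $(2r+1)$-term equation with eigenvalues $\theta(k)$ exists if and only if $\theta$ is a linear combination of the first $r+1$ of the sequences
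\[
1,\quad(-1)^k,\quad k,\quad(-1)^kk,\quad k^2,\quad(-1)^kk^2,\quad\dots
\]
Hence, for $N\ge2$ and this numbering of the grid, five is the least number of diagonals of a difference operator with simple spectrum.

\end{document}
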